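\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem*{corollary}{Corollary}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\fa}{\mathfrak a}
\newcommand{\fg}{\mathfrak g}
\newcommand{\fk}{\mathfrak k}
\newcommand{\fm}{\mathfrak m}
\newcommand{\fn}{\mathfrak n}
\newcommand{\fs}{\mathfrak s}
\newcommand{\fu}{\mathfrak u}
\newcommand{\fz}{\mathfrak z}
\newcommand{\iso}{\mathfrak i}
\newcommand{\ad}{\operatorname{ad}}

\title{Conformal Killing Vectors of Five-Dimensional Spacetimes with $so(3)$ Symmetry}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We classify, near a generic point, all smooth five-dimensional Lorentzian metrics whose conformal algebra contains $so(3)$. No further symmetry and no condition on the orbits is assumed. Apart from the conformally flat case there are seven series, with between three and nine conformal Killing vectors. The metric and the algebra are given for each series.
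\end{abstract}

\section{Introduction}

This paper determines the conformal Killing vectors of five-dimensional spacetimes that have $so(3)$ among their conformal symmetries. Such vectors give first integrals of the null geodesics and are used to sort exact solutions. The class includes spherically symmetric spaces, Kaluza--Klein monopoles, black holes with equal angular momenta and the triaxial Bianchi IX metrics.

Rcheulishvili \cite{R} integrated the conformal Killing equation for the static line element
\begin{equation}\label{static}
g=-g_{11}(z)\,dt^2+dz^2+g_{33}(z)\,d\Omega^2+g_{55}(z)\,\sigma_3^2 ,
\end{equation}
and listed series of 5, 7, 9, 11 and 21 vectors. Here $\sigma_i$ are left-invariant forms on $SU(2)$, with $\sigma_3=d\psi+\cos\vartheta\,d\varphi$ and $d\Omega^2=\sigma_1^2+\sigma_2^2=d\vartheta^2+\sin^2\vartheta\,d\varphi^2$. Our signature is $(-++++)$. In four dimensions the spherically symmetric problem was solved in \cite{MMT} for static metrics and in \cite{TKC} in general. There the metric is conformal to a product, which usually fails when the orbits are three-dimensional.

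Several general results bear on the question. By \cite{KT,DT}, a five-dimensional spacetime that is not conformally flat has at most ten conformal Killing vectors. The reduction of conformal algebras to isometry algebras was studied in \cite{DC} in four dimensions, and in \cite{LMZ} for transitive algebras. Isometric actions of semisimple groups are treated in \cite{K,ADZ,DMZ,A}. Killing algebras of three-dimensional metrics are known \cite{Kr,NT,Ch}. These works do not give the list of five-dimensional algebras and metrics that we are after.

We take an arbitrary smooth Lorentzian metric $g$ on a five-manifold $M$ and study the algebra $\fg$ of local solutions of
\begin{equation}\label{ckv}
L_Xg=\Phi g .
\end{equation}
The only hypothesis is that $\fg$ contains $so(3)$. In particular we cover
\begin{equation}\label{general}
g=g_{ab}(x)\,dx^adx^b+2g_{ai}(x)\,dx^a\sigma_i+\gamma_{ij}(x)\,\sigma_i\sigma_j,\qquad a,b=1,2,
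\end{equation}
which has fifteen functions of two variables, where (\ref{static}) has three functions of one. The orbits may be spacelike, timelike or null.

Our aim is the complete list of pairs $(g,\fg)$ near a generic point, up to a conformal factor. It is derived in Section 2 and stated in Section 3 (Theorems 1--3). Many of the individual metrics are familiar. What is new is the completeness of the list and the determination of the full algebras. We also find that the eleven-vector series of \cite{R} is empty.

\section{Solution of the Conformal Killing Equation}

Instead of separating variables in (\ref{ckv}), we study the solutions that vanish at a point.

\subsection{The isotropy algebra}

On a connected open set a solution of (\ref{ckv}) is determined by its 2-jet at any point, and there are at most 21 independent solutions. So every non-empty open set contains a connected open set $U$ whose algebra $\fg$ does not grow when $U$ is shrunk. If the Weyl tensor $W$ vanishes on $U$, then $\fg=so(2,5)$. Otherwise we shrink $U$ so that $W$ vanishes nowhere, and we assume this throughout Section 2.

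Let $p\in U$ and $T=T_pM$. For a subalgebra $\fm\subset\fg$, write $\fm(p)\subset T$ for its space of values and $\fm_p$ for the fields vanishing at $p$. Whenever a subalgebra is introduced, we shrink $U$ so that $\dim\fm(p)$ is constant. The Killing algebra of a metric $q$ is denoted by $\iso(q)$.

For $X\in\fg_p$ define $A_X(Y(p))=[X,Y](p)$. This is a representation of $\fg_p$ on $T$, and
\[
A_X=\lambda I+S,\qquad \lambda\in\R,\quad S\in so(T).
\]
It annihilates $W_p$, taken as a tensor of type $(1,3)$. If $X\in\fm_p$, extend it to a smooth family $X_y\in\fm_y$. Differentiating $X_y(y)=0$ along $v\in T$ gives
\begin{equation}\label{image}
A_Xv=(\partial_vX_y)(p),\qquad\text{and hence}\qquad A_XT\subset\fm(p).
\end{equation}

The non-zero nilpotent operators of the form $\lambda I+S$ are the null rotations $N=\ell\wedge e$, where $\ell$ is null and $e\perp\ell$ is spacelike. They satisfy
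\begin{equation}\label{null}
\operatorname{im}N^2=\operatorname{im}N\cap\ker N=\R\ell .
\end{equation}
We call a spectrum imaginary if it lies in $i\R$. Part (c) of the next lemma is the prolongation rigidity of \cite{KT}, and (d) uses a standard argument of Lorentzian dynamics.

\begin{lemma}
\begin{itemize}
\item[(a)] If $\lambda I+S$ annihilates $W_p$ and $S$ has imaginary spectrum, then $\lambda=0$.
\item[(b)] If $W_p$ is annihilated by a null rotation $\ell\wedge e$ and by $\lambda I+S$ with $S\ell=\ell$, then $\lambda\ge0$.
\item[(c)] The map $X\mapsto S$ embeds $\fg_p$ in $so(T)$.
\item[(d)] If $\fa\subset\fg$ is abelian, then $\fa_p=0$.
\end{itemize}
\end{lemma}

\begin{proof}
The operator $\lambda I+S$ annihilates $W_p$ exactly when $S\cdot W_p=2\lambda W_p$. This gives (a).

In (b), $S$ is the sum of a boost $S_0$ and a commuting rotation, so $S_0\cdot W_p=2\lambda W_p$. The operators $\ell\wedge e$ and $2S_0$ belong to an $sl(2)$-triple for which $W_p$ is a highest weight vector. Its weight is non-negative.

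For (c), suppose $S=0$. Then $A_X=0$ by (a), so the Lie derivative along $X$ of any tensor vanishes at $p$. Apply this to $\nabla W$ and use $L_XW=0$. With $n=\operatorname{grad}\Phi(p)$, we find that for every $v$ the operator
\[
w\mapsto 2(L_X\nabla)(v,w)=g(n,v)w+g(n,w)v-g(v,w)n
\]
annihilates $W_p$. If $g(n,n)\ne0$, the choice $v=n$ contradicts (a). If $n\ne0$ is null, a spacelike $v\perp n$ gives a null rotation, and a $v$ with $g(n,v)=-1$ then contradicts (b). So $n=0$, the 2-jet of $X$ vanishes, and $X=0$.

For (d), if $X\in\fa_p$, then $A_X$ maps $T$ into $\fa(p)$ and kills $\fa(p)$. Thus $A_X^2=0$, and $X=0$ by (\ref{null}) and (c).
\end{proof}

\subsection{Non-solvable isotropy}

Suppose that some $\fg_p$ is not solvable. It contains a three-dimensional simple subalgebra $\fa$. If $\fa$ is compact, it lies in $so(4)$. If $\fa=sl(2,\R)$, then $T$ has only one non-trivial irreducible summand, because an element of $so(T)$ has at most one positive eigenvalue. That summand carries an invariant metric, so it has dimension three. Hence either $\fa=so(P)$ for a non-degenerate three-plane $P$, or $\fa=su(2)$ acting on $T=\R\oplus\C^2$.

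The complexified Weyl tensors form the 35-dimensional representation of $so(5)$. Under $so(4)$ it splits into the modules with spins $(j,2-j)$, $j=0,\frac12,1,\frac32,2$. This has three consequences.
\begin{itemize}
\item No non-zero Weyl tensor is $so(4)$-invariant.
\item The $su(2)$-invariant ones are the Weyl tensors of $\C^2=\R^4$ of one duality type.
\item The $so(P)$-invariant ones form a line. As operators on bivectors they have eigenvalues proportional to $1,-1,3$ on $\Lambda^2P$, $P\wedge P^\perp$, $\Lambda^2P^\perp$.
\end{itemize}
In both cases $|W|^2>0$ near $p$. Replacing $g$ by $|W|g$ makes all of $\fg$ Killing. Then $\fa$ acts linearly in normal coordinates. By (\ref{image}), the $\fg$-orbits through its zero set fill a neighbourhood of $p$. So the isotropy at every nearby point contains a subalgebra of the same type.

\medskip
\noindent\emph{The case $so(P)$.} The eigenspaces of $W$ define smooth invariant distributions $P$ and $P^\perp$. As in \cite{ADZ}, isotropy forces a warped product. The only invariant bilinear form on $P$ is the metric, and $P$ has no invariant vector. Hence $P^\perp$ is integrable and totally geodesic, while $P$ is integrable and umbilic with mean curvature parallel in the normal bundle. These conditions characterize local warped products \cite{PR}. The fibre has isotropic Ricci tensor, so it has constant curvature. After rescaling,
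\begin{equation}\label{product}
g=g_B+g_\Sigma ,
\end{equation}
where $B$ is a surface of curvature $\kappa_B$ and $\Sigma$ is a three-space of constant curvature $\epsilon$.

The Weyl tensor of (\ref{product}) is non-zero exactly where $\kappa_B+\epsilon\ne0$. There every conformal field preserves the splitting, so it has the form $X_B+X_\Sigma$. The two conformal factors are equal and depend on different variables, so they are constant. This gives series VI.

\medskip
\noindent\emph{The case $su(2)$.} The equation $i_uW=0$ defines an invariant unit timelike field $u$. Thus $\fg_p$ is a proper subalgebra of $so(4)$, and $\dim\fg\le9$. By isotropy, $u$ has no acceleration and no shear, and the gradient of an invariant function is parallel to $u$. Also, $F=du^\flat$ is either zero or non-degenerate on $u^\perp$. We may assume that one alternative holds on all of $U$.

If $F=0$, then $g=-dt^2+a(t)^2g_Q$, which is conformal to a product. If $F\ne0$, the function $|F|$ is constant along the contact distribution $u^\perp$, so it is constant. Since $L_uF=0$, the expansion of $u$ vanishes, and $u$ is Killing.

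In both cases the local quotient $Q$ by $u$ has isotropy $SU(2)$ at each point. This group contains $-I$, so the curvature of $Q$ and the form $F$ are parallel. It is transitive on unit vectors, so $Q$ is a real or complex space form. If $F=0$, a real space form would give $W=0$. If $F\ne0$, then $F$ is a constant multiple of a K\"ahler form with constant holomorphic curvature. Therefore
\begin{equation}\label{kahler}
g=-(dt+b\,\theta)^2+g_Q,\qquad d\theta=2\omega ,
\end{equation}
where $b$ is constant and $Q$ has K\"ahler form $\omega$ and holomorphic curvature $4\epsilon$, with $\epsilon=0,\pm1$.

By O'Neill's formula, an orthonormal horizontal pair $v,w$ has sectional curvature $\epsilon+3(\epsilon+b^2)\,\omega(v,w)^2$. If $W=0$, sectional curvatures of four orthonormal vectors satisfy $k_{12}+k_{34}=k_{13}+k_{24}$, which forces $\epsilon+b^2=0$. Conversely, $\epsilon+b^2=0$ gives Minkowski or anti-de Sitter space. In all other cases $\partial_t$ and the lifts of the eight holomorphic Killing fields of $Q$ exhaust the bound $\dim\fg\le9$. This gives series VII.

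\subsection{Solvable isotropy}

Assume now that $\fg_p$ is solvable for every $p\in U$. Then $\fg_p$ preserves a timelike or a null line. Indeed, Lie's theorem gives an invariant subspace of dimension one or two, and if it is spacelike we pass to its orthogonal complement. There are thus two possibilities.
\begin{itemize}
\item[(T)] $\fg_p$ is an abelian subalgebra of $so(4)$, of dimension at most two.
\item[(N)] $\fg_p$ embeds in the stabilizer $(\R\oplus so(3))\ltimes\R^3$ of a null line, and its image in $so(3)$ has dimension at most one.
\end{itemize}
An element with four non-zero imaginary eigenvalues preserves no null line, so it forces (T).

The next lemma is a local conformal counterpart, in dimension five, of results on isometric actions in \cite{K,DMZ}.

\begin{lemma}
Let $\fs\subset\fg$ be simple with $\dim\fs>3$. Then $\fs=so(3,1)$, it is transitive, and $\fs_p$ is spanned by a rotation.
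\end{lemma}

\begin{proof}
Let $\fn$ consist of zero and the elements of $\fs_p$ that act as null rotations.

\emph{Step 1: every element of $\fs_p$ has imaginary spectrum on $T$.} Otherwise (N) holds, with null line $\R\ell$, and some $Y\in\fs_p$ has $S\ell=\ell$. The eigenvalues of $A_Y$ have real parts $\lambda+1,\lambda,\lambda,\lambda,\lambda-1$. The trace of $\ad_Y$ on $\fs$ is zero.

If $\fn\ne0$, then $\lambda\ge0$ by Lemma 1(b), and $\ell\in\fs(p)$ by (\ref{image}). So the trace on $\fs/\fs_p=\fs(p)$ is non-negative. The trace on $\fs_p$ is $\dim\fn>0$, a contradiction.

If $\fn=0$, then $\fs_p$ is abelian. By (\ref{image}), $\ad_Y$ and $A_Y$ have the same non-zero eigenvalues, so $\lambda=0$. The generalized eigenspaces of $\ad_Y$ with non-negative real part then form a subalgebra of codimension one. By Lie's classification of actions on the line, the only simple algebra with such a subalgebra is $sl(2,\R)$. This is again a contradiction.

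It follows that $\dim\fs_p\le4$ and $\dim\fs\le9$, so $\dim\fs$ is 6 or 8. Also, $\fn$ is the kernel of the form $\operatorname{tr}(A_XA_Y)$ on $\fs_p$. After shrinking $U$, it depends smoothly on $p$.

\emph{Step 2: $\fn=0$.} Suppose not. The algebra $\fn$ is abelian and consists of ad-nilpotent elements. We claim that some non-zero $N\in\fn$ satisfies
\begin{equation}\label{N}
\ad_N^3=0\ \text{ on }\fs,\qquad A_N\fs(p)=A_NT .
\end{equation}

If $\dim\fs=6$, then $\fs=sl(2,\C)$ and the first condition always holds. The non-zero nilpotent elements form one adjoint orbit. So a smooth family of them has derivative in $[\fs,N]$, and the second condition follows from (\ref{image}).

If $\dim\fs=8$, then $\fs$ is $sl(3,\R)$ or $su(2,1)$, and $\dim\fn\ge\dim\fs_p-1\ge2$. The algebra $\fn$ lies in the nilradical of a minimal parabolic subalgebra, which is a three-dimensional Heisenberg algebra. Hence $\dim\fn=2$, $\fs$ is transitive, and $\fn$ contains the centre of this Heisenberg algebra. A generator of the centre is a $3\times3$ matrix of square zero, so it satisfies (\ref{N}).

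By the Jacobson--Morozov theorem there are $H,N'\in\fs$ with $[H,N]=2N$ and $[N,N']=H$. Then $H(p)\in\operatorname{im}A_N\cap\ker A_N$. By (\ref{null}) and (\ref{N}), $H(p)=A_N^2X(p)$ for some $X\in\fs$. So $Y=H-\ad_N^2X$ lies in $\fs_p$, and $[Y,N]=2N$. This is impossible, because $A_Y$ has imaginary spectrum.

\emph{Step 3.} Now $\fs_p$ is abelian of dimension at most two, so $\fs=sl(2,\C)$ and $\fs_p\ne0$. For each non-zero $Y\in\fs_p$, the operator $\ad_Y$ has imaginary spectrum and, by (\ref{image}), is not nilpotent. An abelian subalgebra of $sl(2,\C)$ lies in a complex line. Hence $\fs_p$ is the real line spanned by a rotation.
\end{proof}

\begin{lemma}
Suppose $\fk\cong so(3)$ acts non-trivially on the radical of $\fg$. Then $\fg$ contains a transitive copy of the Euclidean algebra $e(3)$, whose isotropy is spanned by a rotation.
\end{lemma}

\begin{proof}
By complete reducibility, $\fk$ acts non-trivially on the nilradical. Take the last term of its lower central series on which the action is non-trivial, and a non-trivial irreducible submodule $V$ of that term. Then $C=[V,V]$ commutes with $\fk$. The module $[V,C]$ is both trivial and a sum of copies of $V$, so it is zero. Put $\fu=V\oplus C$ and $\fm=\fk\ltimes\fu$.

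If $C\ne0$, then $V$ has an invariant skew form. So it has half-integer spin and $\dim V\ge4$. In every case $\fu$ has an abelian subalgebra of dimension at least three: take $V$ if $C=0$, an isotropic plane plus $C$ if $\dim C=1$, and a line plus $C$ otherwise. By Lemma 1(d), $\dim\fu(p)\ge3$.

The image of the solvable algebra $\fm_p$ in $\fm/\fu=\fk$ has dimension at most one. So $\dim\fm(p)\ge\dim\fu(p)+2$. Consequently $\fm$ is transitive, $\dim\fu(p)=3$, and some $Y\in\fm_p$ has non-zero image $K\in\fk$. On $\fm$ the operators $\ad_Y$ and $\ad_K$ have the same spectrum, which is imaginary.

The operator $A_Y$ has two non-zero eigenvalues on $T/\fu(p)$. It has two more on $\fu(p)/C(p)$. Indeed, if $C=0$ this space is $V$, by Lemma 1(d). If $C\ne0$ it is a quotient of $V$, on which $K$ is invertible, and it is non-zero by Lemma 1(d) applied to a line plus $C$. So (T) holds.

Elements of $\fu_p$ act nilpotently on $T=\fm/\fm_p$, so (T) gives $\fu_p=0$. Thus $C=0$, $\dim V=3$ and $\fm=e(3)$. For a screw motion $Y$ of non-zero pitch, $\ad_Y$ has Jordan blocks at its non-zero eigenvalues. Since $A_Y$ is semisimple, $Y$ is a rotation.
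\end{proof}

Let $\fm$ be the transitive six-dimensional algebra given by either lemma, and let $\fk\cong so(3)$ lie in $\fm$. We show that $\fg=\fm$. The isotropy generator has spectrum $0,\pm i,\pm i$, so (T) holds and $\dim\fg\le7$. If $\dim\fg=7$, then $\fm=[\fk,\fg]$ is an ideal. Moreover $\fg_p$ is a maximal torus of $so(4)$, so it contains a rotation of a single plane. This gives a derivation of $\fm$ with exactly two non-zero eigenvalues. But derivations have the spectra
\[
0,0,\pm a,\pm\bar a\quad(a\in\C)\ \text{ for } so(3,1),\qquad 0,\pm ia,c,c\pm ia\quad(a,c\in\R)\ \text{ for } e(3).
\]
Hence $\fg=\fm$.

As an isotropy module, $T=\R\oplus\C^2$, with the generator acting as $i$ on $\C^2$. An invariant Lorentzian form is negative on $\R$ and positive Hermitian on $\C^2$. This gives series V(b).

Since $\fg\supset so(3)$, a Levi factor of $\fg$ has a simple ideal other than $sl(2,\R)$. If neither lemma applies to it, it is an ideal of $\fg$ isomorphic to $so(3)$. This is the remaining case.

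\subsection{The case of an ideal $so(3)$}

Let $\fg=\fk\oplus\fz$, where $\fk\cong so(3)$ and $\fz$ is its centralizer. Put $O=\fk(p)$, which has dimension two or three. Choose a basis $K_i$ of $\fk$ that is orthonormal for an invariant scalar product, and set
\[
f=\Big(\sum_{i,j}g(K_i,K_j)^2\Big)^{1/2}.
\]
There are no totally null two-planes, so $f>0$. Each $X\in\fg$ acts on $\fk$ by a skew matrix, so $Xf=\Phi f$. We replace $g$ by $g/f$, and all of $\fg$ becomes Killing.

Suppose $\dim O=2$. By (\ref{image}), a generator of $\fk_p$ rotates $O$ and kills $O^\perp$. Its zero set is a three-manifold orthogonal to the orbits. Moving this manifold by $\fk$ gives $g=q+r^2d\Omega^2$, and $r$ is constant because $f=1$. The algebra $\fz$ preserves both factors and commutes with $\fk$, so $\fz=\iso(q)$. This is series II.

Suppose $\dim O=3$. A surface transverse to the orbits gives coordinates in which $g$ has the form (\ref{general}). If $e_i$ are the left-invariant fields dual to $\sigma_i$, the fields commuting with $\fk$ are
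\begin{equation}\label{central}
X=\xi^a(x)\,\partial_a+\eta^i(x)\,e_i .
\end{equation}
Let $\pi:\fg_p\to\fk$ be the projection. An element $Y\in\fg_p$ acts on $O\cong\fk$ as $\ad_{\pi Y}$, and it preserves $\gamma$. We have
\begin{equation}\label{pi}
\operatorname{im}\pi\cong O\cap\fz(p),\qquad \ker\pi=\fz_p\subset\Lambda^2O^\perp .
\end{equation}
The space $\Lambda^2O^\perp$ is one-dimensional. Its non-zero elements have image $O^\perp$, which is not contained in $O$.

So far this subsection has not used solvability. It now gives $\dim\operatorname{im}\pi\le1$, and there are three cases.

\medskip
\noindent\emph{Case 1: $\fg_p=0$.} Then $\fz$ acts freely, $\fz(p)\cap O=0$ and $\dim\fz\le2$. Choose the transverse surface to be a union of $\fz$-orbits. Then $\eta^i=0$ for all fields in $\fz$. This is series I.

\medskip
\noindent\emph{Case 2: $\pi=0$ and $\fz_p\ne0$.} By (\ref{image}) and (\ref{pi}), $\fz(p)=O^\perp$, and this space is complementary to $O$. The commuting algebras $\fk$ and $\fz$ have orthogonal complementary orbits. So $g=g_B+\gamma_{ij}\sigma_i\sigma_j$ with $\gamma$ constant. Since $\dim\fz=3$, the surface $B$ has constant curvature. A repeated eigenvalue of $\gamma$ would give a left-invariant Killing field, and then $\pi\ne0$. This is series IV.

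\medskip
\noindent\emph{Case 3: $\pi\ne0$.} Take $Y=K+Z\in\fg_p$ with $K\in\fk$ and $Z\in\fz$, scaled so that $\ad_K$ has spectrum $0,\pm i$ on $\fk$. The plane $E=[K,\fk](p)$ has no $A_Y$-invariant line, so it is spacelike. Hence
\[
A_Y=J+N,\qquad N\in\Lambda^2O^\perp ,
\]
where $J$ rotates $E$ and kills $E^\perp$.

(i) Suppose that $N=0$ for some choice of $p$ and $Y$. This can always be arranged if $\fz_p\ne0$. Then $Y$ vanishes on a three-manifold tangent to $E^\perp$, and we choose the transverse surface inside it. On this surface $Z=-K$. So $Z$ has constant coefficients in (\ref{central}), and we may take $Z=e_3=\partial_\psi$. Invariance under $\partial_\psi$ gives
\[
g=a(x)\big(d\Omega^2+q(dx^1,dx^2,\sigma_3)\big),
\]
where the coefficients of the quadratic form $q$ depend only on $x$.

For $X\in\fz$, the field $[X,e_3]=\pm(\eta^1e_2-\eta^2e_1)$ lies in $\fz$ and is tangent to the orbits. At every point $O\cap\fz(p)=\R e_3$, so $\eta^1=\eta^2=0$. Thus $L_Xd\Omega^2=0$ and $L_X\sigma_3=d\eta^3$. It follows that $Xa=0$ and that $X$ is a Killing field of the three-metric $q(dx^1,dx^2,d\psi)$ commuting with $\partial_\psi$. Conversely, every such field preserves $g/a$. This is series III.

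(ii) Otherwise, at every point $\fz_p=0$, $\fg_p=\R Y$ and $N\ne0$. Then $\fg(p)=E\oplus\fz(p)$, and $A_Y$ acts on $\fz(p)\cong\fz$ as $\ad_Z$. By (\ref{image}), $\fg(p)\supset O+O^\perp$.

We claim that $\fg$ is transitive. If not, $O$ is degenerate, $N$ is a null rotation and $\fg(p)=E\oplus O^\perp$. So $\dim\fz=2$, and $\ad_Z$ is nilpotent and non-zero on $\fz$. Therefore $Z$ spans $[\fz,\fz]$, whichever point $p$ was used. So $Z$, and with it $Y$, is everywhere tangent to the $\fk$-orbits. This gives $A_YT\subset O$, contradicting $O^\perp\not\subset O$.

Next, $\fz(p)\ne E^\perp$. To see this, extend the isotropy-invariant vector $K(p)$ to a $\fg$-invariant field $Z'$. If $\fz(p)=E^\perp$, the field $K-Z'$ vanishes at $p$ with the skew linear part $J$. Then the invariant tensor $L_{Z'}g$ vanishes at $p$, and hence everywhere. So $K-Z'\in\fg_p=\R Y$, contradicting $N\ne0$.

The invariant subspaces $E$ and $\fz(p)$ of the skew operator $A_Y$ are therefore not orthogonal. So $\ad_Z$ has spectrum $0,\pm i$ on $\fz$. Choose $P_1,P_2\in\fz$ with $[Z,P_1]=P_2$ and $[Z,P_2]=-P_1$. Then $[P_1,P_2]$ commutes with $Z$, so it is a multiple of $Z$. Hence $\fz$ is $so(3)$, $e(2)$ or $so(2,1)$, and $Z$ is a rotation. Again $T=\R\oplus\C^2$, and the Hermitian form has a non-zero off-diagonal entry. This is series V(a).

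\section{Results}

We list the series, beginning with the least symmetric. Each metric is given up to a conformal factor and is understood to be Lorentzian.

\medskip
\noindent\textbf{I.} \{Three to five vectors.\} The metric is (\ref{general}) with $x=(t,z)$, and $\fg=so(3)\oplus\fz$ acts freely. There are four possibilities:
\[
\begin{array}{ll}
\fz=0, & \text{coefficients depending on } t,z;\\
\fz=\langle\partial_t\rangle, & \text{coefficients depending on } z;\\
\fz=\langle\partial_t,\partial_z\rangle, & \text{constant coefficients};\\
\fz=\langle\partial_t,\,t\partial_t+z\partial_z\rangle, & \text{constant coefficients in the coframe } dt/z,\ dz/z,\ \sigma_i .
\end{array}
\]

\noindent\textbf{II.} \{Three to seven vectors.\} For a three-metric $q$ that is not of constant curvature,
\[
g=d\Omega^2+q,\qquad \fg=so(3)\oplus\iso(q).
\]

\noindent\textbf{III.} \{Four to seven vectors.\} For a three-metric $q(dx^1,dx^2,d\psi)$ with coefficients independent of $\psi$,
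\[
g=d\Omega^2+q(dx^1,dx^2,\sigma_3),\qquad \fg=so(3)\oplus\{X\in\iso(q):[X,\partial_\psi]=0\}.
\]

\noindent\textbf{IV.} \{Six vectors.\} For a surface $B$ of constant curvature and a constant matrix $\gamma$ with distinct eigenvalues,
\[
g=g_B+\gamma_{ij}\sigma_i\sigma_j,\qquad \fg=so(3)\oplus\iso(g_B).
\]

\noindent\textbf{V.} \{Six vectors.\} For constants $a,b>0$ and $c\in\C$ with $|c|^2<ab$,
\[
g=-\tau^2+a|\alpha|^2+b|\beta|^2+2\operatorname{Re}(c\,\alpha\bar\beta).
\]
\begin{itemize}
\item[(a)] Here $c\ne0$, the function $s(r)$ is $\sin r$, $r$ or $\sinh r$, and
\[
\alpha=d\vartheta+i\sin\vartheta\,d\varphi,\quad \beta=e^{i\psi}(dr+is\,d\chi),\quad \tau=\sigma_3-s'\,d\chi .
\]
The algebra is $so(3)\oplus so(3)$, $so(3)\oplus e(2)$ or $so(3)\oplus so(2,1)$. It consists of the Killing fields of the surfaces $|\alpha|^2$ and $|\beta|^2$, lifted so as to preserve $\alpha\bar\beta$.
\item[(b)] The space is the bundle of unit tangent vectors $(y,n)$ of $E^3$ or $H^3$, and $\tau=\langle n,dy\rangle$. The forms $\alpha$ and $\beta$ are the components in $n^\perp\cong\C$ of $dy$ and of the covariant differential of $n$. The algebra is $e(3)$ or $so(3,1)$.
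\end{itemize}

\noindent\textbf{VI.} \{Six to nine vectors.\} The metric is (\ref{product}) with $\kappa_B+\epsilon\ne0$. Either $\Sigma$ is one of $S^3,E^3,H^3,dS_3$, or $B$ is a round sphere. The vectors are the sums $X_B+X_\Sigma$ of homothetic fields with the same constant $\Phi$. If $\epsilon\ne0$, then $\Phi=0$.

\medskip
\noindent\textbf{VII.} \{Nine vectors.\} The metric is (\ref{kahler}) with $\epsilon+b^2\ne0$. The vectors are $\partial_t$ and $Y-b\,h_Y\partial_t$, where $Y$ is a holomorphic Killing field of $Q$ and $L_Y\theta=dh_Y$. For $\epsilon=1,-1,0$ the algebra is $u(3)$, $u(2,1)$ and $u(2)\ltimes\mathfrak{heis}_5$ respectively. The last case is the five-dimensional G\"odel universe of \cite{G}.

\begin{theorem}
Let $(M,g)$ be a smooth Lorentzian five-manifold whose conformal algebra contains $so(3)$. Every point of an open dense subset of $M$ has a neighbourhood on which one of the following holds:
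\begin{itemize}
\item $g$ is conformally flat and $\fg=so(2,5)$;
\item $g$ is conformal to a metric of series I--VII, and $\fg$ is the algebra listed there.
\end{itemize}
The isotropy algebra is abelian in I--V and non-solvable in VI and VII.
\end{theorem}

\begin{proof}
Section 2 produces such a neighbourhood inside every non-empty open set. It remains to check the bounds and the isotropy in II and III.

If a three-metric has isotropy of dimension at least two on an open set, its traceless Ricci tensor vanishes there, so its curvature is constant. Hence in II the isotropy of $q$ has dimension at most one, and it commutes with $\fk_p$. In III the isotropy lies in the abelian algebra $\R J\oplus\Lambda^2O^\perp$.
\end{proof}

We call the points of Theorem 1 generic. The next theorem says when a metric (\ref{general}) has conformal Killing vectors beyond $so(3)$ and the fields commuting with it. Irreducible real $so(3)$-modules are denoted by their dimensions. An orbit is called round if $\gamma_{ij}$ is a multiple of $\delta_{ij}$.

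\begin{theorem}
Near a generic point, let $\fk\cong so(3)$ be a subalgebra of $\fg$ with three-dimensional orbits and centralizer $\fz$. If $\fk$ is not an ideal, one of the following holds.
\begin{enumerate}
\item The metric is conformally flat. Either the orbits are round and $\fg=3+4+4+4+6\cdot1$, or $\fg=3+7+5+5+1$.
\item The metric is in series VII, and $\fg=3+4+1+1$ or $3+5+1$.
\item The metric is in series V(b), and $\fg=3+3$.
\item The algebra is $so(4)$, $so(4)\oplus\R$, or the algebra $so(3)\oplus so(3,1)$ of $S^2\times dS_3$. The subalgebra $\fk$ is diagonal, and $\dim\fz\le1$.
\end{enumerate}
In particular, if $\fk\oplus\fz$ is transitive and the orbits are not round, then $\fk$ is an ideal.
\end{theorem}

\begin{proof}
In the flat case we work on $\R\times S^4$ and conjugate $\fk$ into $so(5)$. For three-dimensional orbits, $\R^5$ must be $\C^2\oplus\R$ or irreducible. Decomposing $\Lambda^2(\R^5\oplus\R^2)$ gives item 1.

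In series VII, $\fk$ is conjugate to the irreducible $so(3)\subset su(3)$ or to the $su(2)$ fixing a point of the complete space form $Q$. This gives item 2. In the second case $\fk\oplus\fz$ acts on $Q$ as $u(2)$, so it is not transitive.

In I--IV and V(a) we have $\fg=so(3)\oplus\fz_0$ with $\dim\fz_0\le4$. Any copy of $so(3)$ in $\fz_0$ is an ideal. So $\fk$ projects non-trivially to both summands, which gives item 4.

In VI, a copy of $so(3)$ inside $\iso(g_B)$ or $\iso(g_\Sigma)$ is an ideal or has two-dimensional orbits. So $\fk$ projects non-trivially to both, which forces $S^2\times dS_3$. Series V(b) is item 3.
\end{proof}

We now show that special values of the parameters produce no further vectors.

\begin{theorem}
For every metric of series IV--VII, the listed algebra is the full local conformal algebra. The same holds near generic points for a metric of the form II or III, unless it is conformally flat or conformal to a metric of series VI or VII. Each of the seven series occurs.
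\end{theorem}

\begin{proof}
Series VI and VII were settled in Section 2.2.

In IV and V(a), the first summand $\fk$ is an ideal by Theorem 2, so (\ref{pi}) applies. In IV no non-zero $\ad_K$ preserves $\gamma$, so $\dim\fg\le6$.

In V(a) the orbits are timelike, so $\dim\operatorname{im}\pi=1$ and $\dim\fg\le7$. The space $\fz(p)$ is then three-dimensional, so it equals $\{\alpha=0\}$. If $\dim\fg=7$, the isotropy contains $J$. Then $\fz(p)$ is a $J$-invariant complement of $E=\{\tau=\beta=0\}$, so it equals $E^\perp$. This contradicts $c\ne0$.

In V(b), let $\fm$ be the listed algebra. Its subalgebra $so(3)$ has three-dimensional generic orbits, and $\fm=3+3$. So item 3 or 4 of Theorem 2 holds. The compact algebras of item 4 do not contain $\fm$. In $so(3)\oplus so(3,1)$ the only copy of $so(3,1)$ is intransitive. There is no copy of $e(3)$, since its translations would span a three-dimensional abelian algebra of nilpotent elements. Hence $\fg=\fm$.

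Now take a metric of the form II or III outside the stated exceptions. By Theorem 1, $\fg_p$ is abelian. It contains an element $Y=K+Z$ with $0\ne K\in\fk$, where $Z=0$ in II and $Z=\partial_\psi$ in III. This field is tangent to the $\fk$-orbits. So $\ad_Y$ has just two non-zero eigenvalues on $\fg$, and both occur on $\fk$.

On a non-trivial isotypic component of $\fg/\fk$, the eigenvalues of $\ad_Y$ would be all sums of an eigenvalue of $\ad_Z$ and a weight of $K$. There are at least two different weights, so these sums cannot all vanish. Hence $\fk$ is an ideal, and Section 2.4 gives the listed algebra.

It remains to give examples for I--III. For I, take a constant positive $\gamma$ with distinct eigenvalues and
\[
g=-dt^2+dz^2+\gamma_{ij}(\sigma_i+\theta_i)(\sigma_j+\theta_j),\qquad (\theta_1,\theta_2,\theta_3)=(dt,dz,0).
\]
Then $\fk$ is an ideal by Theorem 2, and $\pi=0$. The distribution $O^\perp$ is not integrable, which excludes Case 2 of Section 2.4.

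For III, take $g=-dt^2+dz^2+d\Omega^2+c\,\sigma_3^2$ with constant $0<c\ne1$. Theorem 2 and (\ref{pi}) give exactly seven vectors.

For II, take any $q$ with three distinct Ricci eigenvalues. On mixed bivectors the Weyl operator acts as a scalar plus a non-zero multiple of $\operatorname{Ric}_q$. So it has three distinct multiple eigenvalues. In VI and VII its multiplicities are $(1,3,6)$ and $(1,2,7)$, so none of the exceptions applies.
\end{proof}

\begin{corollary}
Near a generic point, the number of conformal Killing vectors is one of $3,4,\dots,9,21$, and each value occurs. Eight occurs only in series VI with $\Sigma=E^3$, so it never occurs for a metric (\ref{general}). Unless the metric is conformally flat there, $\fg$ is the Killing algebra of a conformally related metric.
\end{corollary}

\begin{proof}
A surface has locally 0, 1 or 3 Killing vectors. So eight requires series VI with a proper homothety, that is, $\Sigma=E^3$. There every copy of $so(3)$ has two-dimensional orbits. An example is $g_B=-r^{2k}dt^2+dr^2$ with $k\ne0,1$, whose homothetic fields are spanned by $\partial_t$ and $r\partial_r+(1-k)t\partial_t$.

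The values 6, 7 and 9 occur in VI with $\Sigma=S^3$. The values 3, 4 and 5 occur in II, for generic $q$ depending on three, two or one of the coordinates.

The listed vectors are Killing for the listed metrics, except in VI with $\epsilon=0$. There they are Killing for $|\kappa_B|\,g$.
\end{proof}

In II and III the count of vectors reduces to the Killing equation of a three-metric, for which see \cite{Kr,NT,Ch}. If $\partial_\psi$ is not null, the answer in III is immediate. Write
\[
g=g_B+d\Omega^2+c\,(\sigma_3+\theta)^2,
\]
with a function $c$ and a one-form $\theta$ on $B$. Besides $so(3)$ and $\partial_\psi$, the vectors are $Y-h_Y\partial_\psi$, where $Y\in\iso(g_B)$, $Yc=0$ and $L_Y\theta=dh_Y$. Two independent such $Y$ make $\kappa_B$, $c$ and $*d\theta$ constant, and then there is a third. So the number of vectors is 4, 5 or 7.

Finally we return to (\ref{static}). It has the last form, with $\theta=0$ and the Killing field $\partial_t$. By Theorems 2 and 3, it has 5, 7, 9 or 21 vectors near a generic point. The series $V_{11}$ of \cite{R} must therefore be empty, as the bound of \cite{DT} also implies. This can be checked directly. Put $w=\sqrt{g_{11}/g_{33}}$, and let a dot denote $\sqrt{g_{33}}\,d/dz$. The defining conditions of $V_{11}$ become
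\[
g_{33}=g_{55},\qquad \ddot w=w/4,\qquad w\ddot w-\dot w^2\ne\text{const}.
\]
The second condition contradicts the third. The first two alone give a product (\ref{product}) with $\kappa_B=-1/4$ and $\epsilon=1/4$, which is conformally flat and has 21 vectors.

\end{document}
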